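\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Destruction of the beating motion]{Destruction of the beating motion for nonlinear Schr\"odinger equations in media with an edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger equations in $\R^3$ whose nonlinearity acts in a bounded region with an edge, such as a union of disjoint cubes. We prove that a solution which does not radiate feels a time-independent potential along the edge, whatever its size. For the Gross-Pitaevskii equation with two distant wells it follows that every solution in the symmetry-breaking regime splits into one stationary state and a free wave, and that all sign-changing states in this regime are unstable. For the mean-field model of Grecchi, Martinez and Sacchetti we identify the attractor of all finite energy solutions. No Fermi golden rule or non-resonance condition on the frequencies is assumed.
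\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behavior, as $t\to+\infty$, of the solutions of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\partial_t\psi=H_0\psi+g|\psi|^2\psi+\epsilon\langle\psi,W\psi\rangle W\psi,\qquad H_0=-\Delta+V,\quad x\in\R^3,
\end{equation}
where $\epsilon\in\R$ and $V$, $g$, $W$ are real, bounded and compactly supported. For $W=0$ this is the Gross-Pitaevskii equation with an interaction confined to the support of $g$. For $g=0$ it is the model of molecular localization studied in \cite{GMS}. If $W=\pm1$ in two wells, then $\langle\psi,W\psi\rangle$ is their population imbalance.

When $V$ is a symmetric double well, the two lowest eigenvalues of $H_0$ differ by a small splitting $2\omega$, and solutions with mass of order $\omega$ are described by a two-level system. Its equilibria undergo a symmetry-breaking bifurcation, which persists for the full equation, as shown by Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW} and by Fukuizumi and Sacchetti \cite{FS}. Its periodic orbits describe a beating motion of the two populations. Such motions are known to be followed by the full equation on long but finite time intervals \cite{S,BaSa,MW,GMW}.

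What finally happens to the beating is a different question. The dynamics of its destruction is singled out as a problem in \cite{FS}, and Marzuola and Weinstein \cite{MW} conjectured that radiation damps the oscillation until a bound state is reached. The difficulty is that only harmonics of order $1/\omega$ of the beating reach the continuous spectrum. The theorems on radiation damping \cite{TY,SW,CuMa,CM} rely on the Fermi golden rule, that is, on the non-vanishing of the relevant coupling coefficients. For large data, Tao \cite{T1,T2} reduced the long-time problem, in high dimension, to the classification of the solutions which do not radiate; see also \cite{LS}. Such a classification was achieved by Komech and Komech \cite{KK1,KK2} for Klein-Gordon equations with concentrated or mean-field nonlinearities. There the time spectrum of a non-radiating solution is compact, and the Titchmarsh theorem applies. For the Schr\"odinger equation the spectrum is bounded on one side only. This is a real obstruction: a periodically driven point well may keep a particle bound forever \cite{CCLR}.

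We show that the obstruction disappears when the nonlinear medium has an edge. For every non-radiating solution, of any size, the density is constant in time along an edge of the support of $g$, and the imbalance is constant if the support of $W$ has an edge (Theorem \ref{T1}). For $g=0$ this determines the attractor of all finite energy solutions (Theorem \ref{T2}). For the Gross-Pitaevskii equation with two distant wells, every solution in the two-level regime converges, up to a phase and a free wave, to a single stationary state (Theorem \ref{T3}). This holds below, at and above the bifurcation, and for both signs of the interaction. The sign-changing states are unstable, including those which are stable in the two-level approximation (Theorem \ref{T4}).

The starting point is the principle of stationary scattering theory that corners scatter \cite{BPS,EH}, and that a non-radiating source vanishes on an edge \cite{B}. It gives one condition on the time spectrum of the solution, which is not enough. We obtain infinitely many from the highest powers of $\log r$ in the expansion of the solution near the edge, an expansion of Kondrat'ev type \cite{Ko}, and we conclude by the factorization theory of Hardy spaces. The reduction to non-radiating solutions follows the double Duhamel argument of \cite{T1}, and their analyticity in time follows an idea of \cite{HS}.

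We do not prove that large non-radiating solutions of the Gross-Pitaevskii equation are stationary away from the edge. The method also says nothing about a smooth or constant $g$, and so it does not cover the one-dimensional model of \cite{MW}. Our tunneling limit is the one of distant wells, as in \cite{KKSW,MW}, rather than the semiclassical one.

Section \ref{S2} contains the assumptions and the general properties of non-radiating solutions. Section \ref{S3} is devoted to the analysis at the edge. Sections \ref{S4} and \ref{S5} treat the mean-field model and the double well, and Section \ref{S6} orbital instability. The Appendix proves the reduction to non-radiating solutions.

\medskip
{\it Notations.}
\begin{itemize}
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^3)$. We put $\cY=L^1\cap L^{4/3}$ and $\cZ=L^4+L^\infty$.
\item The Fourier transform in time is $\hat f(E)=\int e^{iEt}f(t)\,dt$, and $\osc f=\sup_{t,t'}|f(t)-f(t')|$.
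\item $H^\infty$ is the space of $f\in L^\infty(\R)$ with $\hat f=0$ on $E>0$. These are the boundary values of the bounded holomorphic functions in the upper half-plane.
\end{itemize}

\section{Main assumptions and preliminary results}\label{S2}

\subsection{The coefficients}

\begin{hypothesis}\label{H1}
The functions $V$, $g$, $W$ are real, bounded, and supported in a ball $B$ centered at the origin.
\end{hypothesis}

This is assumed throughout. Let $\cO$ be the unbounded component of the complement of $\operatorname{supp}g\cup\operatorname{supp}W$.

\begin{definition}
Let $G$ be one of the functions $g$, $W$. We say that $G$ has a \emph{free edge} if there are Cartesian coordinates $(y,z)\in\R^2\times\R$, $y=(r\cos\theta,r\sin\theta)$, a cylinder $Q=\{r<r_0,\ |z|<r_0\}$ and a wedge $\Gamma=\{|\theta|\le\alpha/2\}$, with $\alpha\in(0,2\pi)\setminus\{\pi\}$, such that:
\begin{itemize}
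\item[i.] in $Q$ one has $V=V_1+V_2\one_\Gamma$ and $G=G_1\one_\Gamma$, with $V_1,V_2,G_1$ smooth, and the other of the two functions $g$, $W$ vanishes;
\item[ii.] $G_1\ne0$ on the edge $\Sigma=Q\cap\{r=0\}$;
\item[iii.] $Q\setminus\Gamma\subset\cO$.
\end{itemize}
\end{definition}

For instance, $V$ and $G$ may be constant on each of finitely many disjoint closed convex polyhedra and zero elsewhere.

\subsection{Bounded solutions and their limits}

We write (\ref{NLS}) as $i\partial_t\psi=-\Delta\psi+S(\psi)$. Then $S$ is a continuous real polynomial map from $L^4(B)$ to $L^{4/3}(B)$. The equation is locally well posed in $H^1$ \cite[Theorem 4.3.1]{C}, and it conserves $\|\psi\|$ and
\[
\cH(\psi)=\langle\psi,H_0\psi\rangle+\frac12\int g|\psi|^4+\frac\epsilon2\langle\psi,W\psi\rangle^2 .
\]
We call a solution \emph{bounded} if $\sup_{t\ge0}\|\psi(t)\|_{H^1}<\infty$. By the conservation laws all solutions are bounded if $g\ge0$. For any $g$, small data give $\|\psi(t)\|_{H^1}\le C\|\psi(0)\|_{H^1}$, with constants depending only on $\epsilon$ and the sup norms of the coefficients.

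The dispersive estimates give $\|e^{is\Delta}\|_{\cY\to\cZ}\le C\min(|s|^{-3/4},|s|^{-3/2})$. Hence the retarded and advanced operators
\[
\K f(t)=-i\int_0^\infty e^{is\Delta}f(t-s)\,ds,\qquad \K' f(t)=i\int_0^\infty e^{-is\Delta}f(t+s)\,ds
\]
are bounded from $L^\infty(\R,\cY)$ to $L^\infty(\R,\cZ)$. Their symbols are $-(-\Delta-E\mp i0)^{-1}$. For sources supported in $B$ and observed in a ball $B'$, the operator $\K$ is the convolution with a Bochner integrable function $K(s)$, whose values are compact operators $L^{4/3}(B)\to L^4(B')$. If $\chi_N$ is a Schwartz approximate identity with $\hat\chi_N$ compactly supported, then
\begin{equation}\label{split}
K=\chi_N*K+K_N,\qquad \|K_N\|_{L^1}\to0\quad\text{as } N\to\infty .
\end{equation}

\begin{definition}
A \emph{non-radiating solution} is a function $u\in L^\infty(\R,H^1)\cap C(\R,L^4_{loc})$ such that $u=\K S(u)=\K'S(u)$.
\end{definition}

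Such a function solves (\ref{NLS}). Thus $\partial_tu\in L^\infty(\R,H^{-1})$, and $u$ is uniformly continuous in $L^4$. By Duhamel's formula, every solution with precompact orbit in $H^1$ is non-radiating. The following result is proved in the Appendix.

\begin{proposition}\label{P1}
For every bounded solution $\psi$ there is $\psi_+\in H^1$ with the following property. Each sequence $t_n\to+\infty$ has a subsequence along which $\psi(t_n+\cdot)$ converges in $C_{loc}(\R,L^4_{loc})$ to a non-radiating solution $u$, and
\begin{equation}\label{lim}
\big\|\nabla\big(\psi(t_n)-e^{it_n\Delta}\psi_+-u(0)\big)\big\|\to0,\qquad \cH(u(0))=\cH(\psi(0))-\|\nabla\psi_+\|^2 .
\end{equation}
\end{proposition}

\subsection{Properties of non-radiating solutions}

\begin{lemma}\label{L1}
If $u$ is non-radiating and $B'$ is a ball, then
\[
\sup_t\|\partial_t^ku(t)\|_{H^2(B')}\le C^{k+1}k!\qquad\text{for all }k\ge0 .
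\]
\end{lemma}

\begin{proof}
Let $B''$ be a large ball, and let $\mathcal X$ be the space of bounded uniformly continuous maps $\R\to L^4(B'')$. The map $\Phi(w)=w-K_N*S(w)$ is real analytic on $\mathcal X$, and $\Phi'(u)$ is invertible for large $N$ by (\ref{split}). The translates $u_h=u(\cdot+h)$ depend continuously on $h$, and $\Phi(u_h)=(\chi_N*u)(\cdot+h)$. The right-hand side is analytic in $h$ by Bernstein's inequality. By the inverse function theorem, $h\mapsto u_h\in\mathcal X$ is analytic near $0$.

Now apply interior elliptic estimates to $\Delta u_h=-i\partial_hu_h+S(u_h)$. They give analyticity with values in $L^\infty_tW^{2,4/3}_{loc}\subset L^\infty_tL^{12}_{loc}$, and then with values in $L^\infty_tH^2_{loc}$.
\end{proof}

\begin{lemma}\label{L2}
Let $U\subset\R^3$ be open and connected, and let $i\partial_tw=-\Delta w+qw$ on $\R\times U$. Suppose that on each ball $B'\Subset U$, uniformly in $t$,
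\[
\|\partial_t^kw\|_{H^2(B')}+\|\partial_t^kq\|_{L^\infty(B')}\le C^{k+1}k!\,.
\]
If all the functions $\partial_t^kw(0,\cdot)$ vanish to infinite order at one point of $U$, then $w=0$.
\end{lemma}

\begin{proof}
Let the point be the origin. We use the inequality of \cite{ABG},
\begin{equation}\label{Car}
n\,\||x|^{-n}v\|\le4\,\||x|^{2-n}\Delta v\|,\qquad n=1,2,\ldots,\quad v\in C_c^\infty(\R^3\setminus\{0\}).
\end{equation}
Indeed, put $v=|x|^{n-3/2}p$. On spherical harmonics of degree $l$, the operator $|x|^2\Delta$ acts on $p$, in the variable $\log|x|$, with symbol $(i\xi+n-\frac32-l)(i\xi+n-\frac12+l)$, of modulus at least $n/4$. By a cutoff and Caccioppoli's inequality, (\ref{Car}) extends to compactly supported $v\in H^2$ such that $v$ and $\Delta v$ vanish to infinite order at $0$.

Put $w_k=\delta^k\partial_t^kw(0)/k!$ and define $q_k$ likewise, with $\delta$ so small that $\|w_k\|_{H^2}+\|q_k\|_\infty\le C2^{-k}$ near $0$. Then
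\[
\Delta w_k=-i(k+1)\delta^{-1}w_{k+1}+\sum_{j\le k}q_{k-j}w_j .
\]
Let $\zeta$ be a cutoff equal to $1$ near $0$, with small support. For an integer $\tau$ set $N_k=\||x|^{k-\tau}\zeta w_k\|<\infty$, $0\le k\le\tau$. For $k<\tau$ apply (\ref{Car}) to $\zeta w_k$ with $n=\tau-k$, and split the right-hand side at $|x|=cn/\tau$, where $c<1$.

In the outer region $|x|^{-n}\le(\tau/cn)^n\le e^{\tau/c}$. So this region and the commutator with $\zeta$ contribute at most $C_c^{\,\tau}$. The inner region contributes at most $4c\delta^{-1}N_{k+1}+Cc^2\max_jN_j$. Fixing $c$ small, and using $N_\tau\le C$, we obtain $\max_kN_k\le C^\tau$.

Letting $\tau\to\infty$, all the $w_k$ vanish in $|x|<1/C$. This radius is locally uniform with respect to the center. By connectedness all the $w_k$ vanish in $U$, and $w=0$ by analyticity.
\end{proof}

\begin{lemma}\label{L3}
If $u$ is non-radiating, then $u(\cdot,x)\in H^\infty$ for every $x\in\cO$.
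\end{lemma}

\begin{proof}
Let $Y_l$ be a real spherical harmonic of degree $l$, and let $\zeta(|x|)$ be a real test function supported outside $B$. On $E=k^2>0$ define the distribution
\[
A(E)=\int_B j_l(k|x|)\,Y_l(x/|x|)\,\widehat{S(u)}(E,x)\,dx .
\]
We use the expansion of the free resolvent in spherical Bessel and Hankel functions. The identities $u=\K S(u)=\K'S(u)$ show that on $E>0$ the Fourier transform of $\langle\zeta Y_l,u(t)\rangle$ equals both $c^+A$ and $c^-A$, where
\[
c^\pm(E)=\mp ik\int\zeta(r)h_l^\pm(kr)r^2dr .
\]
Since $h_l^++h_l^-=2j_l$, we can choose $\zeta$ so that $c^+\ne c^-$ at any given $E$. Hence $A=0$.

Thus $\chi*u$ vanishes outside $B$ whenever $\hat\chi\in C_c^\infty(0,\infty)$. In $\cO$ this function solves $i\partial_tw=H_0w$, so it vanishes there by Lemmata \ref{L1} and \ref{L2}.
\end{proof}

\section{Freezing at an edge}\label{S3}

\begin{theorem}\label{T1}
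Let $u$ be a non-radiating solution of (\ref{NLS}).
\begin{itemize}
\item[(i)] If $g$ has a free edge $\Sigma$, then $|u(t,x)|$ is independent of $t$ for every $x\in\Sigma$.
\item[(ii)] If $W$ has a free edge and $\epsilon\neq0$, then $\langle u(t),Wu(t)\rangle$ is independent of $t$.
\end{itemize}
\end{theorem}

\begin{remark}
By Proposition \ref{P1} the theorem applies to all the limits of all bounded solutions. In case (ii), the oscillation of $\langle\psi,W\psi\rangle$ on $[t,t+T]$ therefore tends to zero as $t\to+\infty$, for every $T$. Nothing is assumed about the spectrum of $H_0$.
\end{remark}

\begin{remark}
In case (i) with $V_2=0$, the proof shows that $c=u(\cdot,x)$ satisfies $|c|^{2n}c\in H^\infty$ for infinitely many $n$. The case $n=1$ corresponds to the result of \cite{B}. Finitely many such conditions would not suffice, since $c=e^{iNt}(2+e^{it})$ satisfies them for all $n\le N$.
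\end{remark}

\subsection{Proof of Theorem \ref{T1}}

Put $\nu(t)=\langle u,Wu\rangle$. In $Q$ the equation reads
\begin{equation}\label{edge}
\Delta_yu=(-i\partial_t-\partial_z^2+V_1)u+\one_\Gamma(V_2+G_1\mathcal N)u ,
\end{equation}
where $\mathcal N=|u|^2$ in case (i) and $\mathcal N=\epsilon\nu(t)$ in case (ii). The derivative $\partial_z$ commutes with $\one_\Gamma$. Hence Lemma \ref{L1}, interior estimates and induction on $l$ show that, after shrinking $Q$, every $\partial_t^k\partial_z^lu$ belongs to $L^\infty(\R,H^2(Q))$. In particular these functions are bounded and continuous.

Let $s=\log r$. A \emph{term of degree $m$} is a finite sum of functions $r^ms^jc(t,z)h(\theta)$, where $h$ is bounded and $c$ is bounded with all its derivatives. In this section $O(r^\beta)$ denotes a function all of whose $(t,z)$-derivatives are bounded by multiples of $r^\beta$. Let $P_m$ be the orthogonal projection of $L^2(S^1)$ onto $E_m=\operatorname{span}\{\cos m\theta,\sin m\theta\}$.

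\begin{lemma}\label{L4}
There are terms $u_m$ of degree $m$, continuous in $\theta$, such that $u=\sum_{m\le M}u_m+O(r^{M+1/2})$ for every $M$. The terms $u_0,u_1$ are harmonic polynomials in $y$. For $m\ge2$ one has $\Delta_yu_m=f_{m-2}$, the term of degree $m-2$ in the resulting expansion of the right-hand side of (\ref{edge}). Moreover:
\begin{itemize}
\item[(a)] If $f_{m-2}=0$, then $u_m\in r^mE_m$. If $f_{m-2}=r^{m-2}(s^{n-1}f+\cdots)$ with $n\ge1$, the dots denoting lower powers of $s$, then
\[
u_m=r^m\Big(\frac{s^n}{2mn}P_mf+\cdots\Big).
\]
\item[(b)] For fixed $z$ and $\alpha/2<|\theta|\le\pi$, the coefficient of each $r^ms^j$ belongs to $H^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Delta_y(r^mp)=r^{m-2}(m^2+\partial_\theta^2+2m\partial_s+\partial_s^2)p$. Let $m\ge2$, and let this operator act on polynomials in $s$. On the complement of $E_m$ it is an invertible operator plus one which lowers the degree, so it has an inverse which preserves the degree. On $E_m$ it equals $(2m+\partial_s)\partial_s$. Thus every term of degree $m-2$ is the Laplacian of a term of degree $m$, which is unique modulo $r^mE_m$ and has the form given in (a).

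Next let $w=O(1)$ and $\Delta_yw=O(r^{\beta-2})$, where $\beta>1$ is not an integer. Then $w$ is a harmonic polynomial in $y$ plus $O(r^\beta)$. To see this, integrate $\Delta_yw$ against $\frac1{2\pi}\log|y-y'|$ minus its Taylor polynomial in $y$ of degree $\lfloor\beta\rfloor$. The result is $O(r^\beta)$, and it differs from $w$ by a harmonic function.

The right-hand side of (\ref{edge}) is $O(1)$, so $u=u_0+u_1+O(r^{3/2})$. An expansion of $u$ up to $O(r^{M+1/2})$ gives one of the right-hand side to the same order. By the two facts above, it then gives one of $u$ up to $O(r^{M+5/2})$. Expansions are unique, so the first part follows by induction.

For (b), order the functions $r^ms^j$ by decreasing size as $r\to0$. By Lemma \ref{L3} and induction, each coefficient is a uniform limit of functions in $H^\infty$.
\end{proof}

\begin{lemma}\label{L5}
Let $c\in H^\infty$, $c\not\equiv0$, and let $\rho$ be real and bounded. If $c\rho\in H^\infty$, and $c\,p(\rho)\in H^\infty$ for polynomials $p$ of arbitrarily large degree, then $\rho$ is constant.
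\end{lemma}

\begin{proof}
We use the inner-outer factorization \cite[Chapter II]{Ga}, and we may assume $\rho\not\equiv0$. Write $c=Ic_1$ and $c\rho=IF$, where $I$ is the greatest common inner divisor of $c$ and $c\rho$. Let $J$ be the inner factor of $c_1$. If $p$ has degree $n$ and leading coefficient $\gamma$, then
\[
c_1^{n-1}\cdot c\,p(\rho)=I\,(\gamma F^n+c_1R),\qquad R\in H^\infty .
\]
Since $J$ and $F$ have no non-constant common inner divisor, neither have $J$ and $\gamma F^n+c_1R$. Hence $J^{n-1}$ divides $I$, and $|I|\le|J|^{n-1}$ in the half-plane. As $n$ is arbitrarily large, $J$ is constant.

So $c_1$ is outer, and $F/c_1$ has bounded boundary values $\rho$. By Smirnov's theorem $\rho\in H^\infty$. A real function in $H^\infty$ is constant.
\end{proof}

\begin{lemma}\label{L6}
For every integer $N\ge1$ and every $\alpha\in(0,2\pi)\setminus\{\pi\}$,
\[
J(\alpha):=8\int_{-\alpha/2}^{\alpha/2}\cos^3(2N\theta)\cos((6N+2)\theta)\,d\theta\ne0 .
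\]
\end{lemma}

\begin{proof}
We have $J'(\alpha)=8\cos^3(N\alpha)\cos((3N+1)\alpha)=\Re[e^{i\alpha}(1+e^{2iN\alpha})^3]$. Therefore
\[
J(\alpha)=\sin\alpha+\frac{3\sin(2N+1)\alpha}{2N+1}+\frac{3\sin(4N+1)\alpha}{4N+1}+\frac{\sin(6N+1)\alpha}{6N+1}.
\]
Since $J(0)=0$, $J(\pi-\alpha)=J(\alpha)$ and $J(\pi+\alpha)=-J(\alpha)$, it suffices to show that $J>0$ at its critical points in $(0,\pi/2]$.

If $\cos N\alpha=0$, then $J=\sin\alpha\int_0^1(1-t^{2N})^3dt>0$. Otherwise $(6N+2)\alpha=k\pi$ with $k$ odd, and $J$ is a positive multiple of
\[
A\sin\alpha+3\sin\frac{k\pi+\alpha}3,\qquad A=\frac{(2N+1)(4N+1)}{6N+1}.
\]
If $k\equiv1\pmod 6$, both terms are positive. If $k\equiv3$, the second term is at least $-\alpha$, while $A>2$ and $\sin\alpha\ge2\alpha/\pi$.

If $k\equiv5$, the second term is at least $-3\sqrt3/2$. In this case $N\ge2$ and $\alpha\ge t:=5\pi/(6N+2)$. Since $t\le5\pi/14$, we have $\sin\alpha\ge\sin t\ge4t/5$. As $A>\frac29(6N+2)$, the first term exceeds $8\pi/9>3\sqrt3/2$.
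\end{proof}

We can now prove the theorem. Below, $V_2$ and $G_1$ are evaluated on the edge.

\medskip
{\it Case (i).} By Lemma \ref{L4}(a) and induction, $u_m$ has degree at most $m/2$ in $s$. Let $\ell_n\in E_{2n}$ be the coefficient of $r^{2n}s^n$, so that $\ell_0=c(t,z)$ is the value of $u$ on $\Sigma$. The coefficient of $r^{2n-2}s^{n-1}$ on the right-hand side of (\ref{edge}) involves only $\ell_0,\ldots,\ell_{n-1}$. Its part $(-i\partial_t-\partial_z^2+V_1)\ell_{n-1}$ lies in $E_{2n-2}$ and is annihilated by $P_{2n}$. Therefore
\[
4n^2\ell_n=P_{2n}\Big[\one_\Gamma\Big(V_2\ell_{n-1}+G_1\sum_{j+k+l=n-1}\ell_j\ell_k\bar\ell_l\Big)\Big].
\]
Fix $z$ and put $\rho=G_1|c|^2$. By induction $\ell_n=c\,p_n(\rho)\cos2n\theta$, where $p_n$ is a real polynomial of degree at most $n$. In particular
\[
p_0=1,\qquad p_1(\rho)=\frac{\sin\alpha}{4\pi}(V_2+\rho).
\]
The coefficient $\gamma_n$ of $\rho^n$ in $p_n$ satisfies
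\[
4\pi n^2\gamma_n=\sum_{j+k+l=n-1}\gamma_j\gamma_k\gamma_l\int_{-\alpha/2}^{\alpha/2}\cos2n\theta\,\cos2j\theta\,\cos2k\theta\,\cos2l\theta\,d\theta .
\]
We have $\gamma_1\ne0$. If $N$ were the largest index with $\gamma_N\ne0$, then $\gamma_{3N+1}$ would be a non-zero multiple of $\gamma_N^3J(\alpha)$, which is impossible by Lemma \ref{L6}. So the degrees of the $p_n$ are unbounded.

By Lemma \ref{L4}(b), $c\,p_n(\rho)\in H^\infty$ for all $n$. The cases $n=0,1$ give $c,c\rho\in H^\infty$. Either $c(\cdot,z)\equiv0$, or $\rho$ is constant by Lemma \ref{L5}. This proves (i).

\medskip
{\it Case (ii).} Let $u\ne0$. By Lemma \ref{L1} we may apply Lemma \ref{L2} on $\R^3$, with $q=V+g|u|^2+\epsilon\nu W$. Hence some term of the expansion is non-zero. Let $u_m$ be the first one. By Lemma \ref{L4},
\[
u_m=r^m(b_+\cos m\theta+b_-\sin m\theta),
\]
where $b_-=0$ if $m=0$, and $u_{m+k}$ has degree at most $k/2$ in $s$. As above, the coefficient $\ell_n$ of $r^{m+2n}s^n$ satisfies
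\[
2n(m+2n)\ell_n=\rho\,P_{m+2n}(\one_\Gamma\ell_{n-1}),\qquad\rho=V_2+\epsilon G_1\nu(t).
\]
The operator $P_{k+2}\one_\Gamma$ sends $\cos k\theta$ and $\sin k\theta$ to $\cos(k+2)\theta$ and $\sin(k+2)\theta$, multiplied respectively by
\[
\frac1{2\pi}\Big(\sin\alpha\pm\frac{\sin(k+1)\alpha}{k+1}\Big).
\]
For $k\ge1$ these factors are non-zero, because $|\sin(k+1)\alpha|<(k+1)|\sin\alpha|$. The first one is non-zero for $k=0$ too. Hence Lemma \ref{L4}(b) gives $b_\pm\rho^n\in H^\infty$ for all $n$. Choose $z$ such that one of $b_\pm(\cdot,z)$ is not identically zero. By Lemma \ref{L5}, $\rho$ is constant, and so is $\nu$. The theorem is proved. \qed

\section{The mean-field model}\label{S4}

Let $g=0$ and $H(\nu)=H_0+\epsilon\nu W$. Let $\mathcal A$ be the set of the functions $\varphi$ which, for some $\nu\in\R$, are finite sums of eigenfunctions of $H(\nu)$ and satisfy
\begin{equation}\label{self}
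\langle e^{-itH(\nu)}\varphi,We^{-itH(\nu)}\varphi\rangle=\nu\qquad\text{for all }t .
\end{equation}
We include $\varphi=0$.

\begin{theorem}\label{T2}
Let $g=0$, $\epsilon\ne0$, and let $W$ have a free edge. For every initial state in $H^1$ there is $\psi_+\in H^1$ such that
\[
\lim_{t\to+\infty}\ \inf_{\varphi\in\mathcal A}\big\|\nabla\big(\psi(t)-e^{it\Delta}\psi_+-\varphi\big)\big\|=0 .
\]
\end{theorem}

\begin{remark}
No element of $\mathcal A$ is superfluous, since each generates a quasi-periodic solution of (\ref{NLS}). If $\varphi\in\mathcal A$ involves more than one eigenvalue, (\ref{self}) forces the matrix element of $W$ between its lowest and highest components to vanish. In the absence of such a selection rule, $\mathcal A$ is the set of stationary states.
\end{remark}

\begin{proof}
All solutions are bounded. By Proposition \ref{P1} it suffices to show that $u(0)\in\mathcal A$ for every non-radiating $u$. By Theorem \ref{T1}, $u(t)=e^{-itH(\nu)}u(0)$ with $\nu$ constant. If $\hat\chi\in C_c^\infty(0,\infty)$, then $\chi*u=\hat\chi(H(\nu))u$ vanishes in $\cO$ by Lemma \ref{L3}, and everywhere by Lemma \ref{L2}. So the spectral measure of $u(0)$ is carried by $\sigma(H(\nu))\cap(-\infty,0]$, which is a finite set.
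\end{proof}

\section{The double well}\label{S5}

From now on $W=0$. Let $\mathcal S$ be the reflection $x_1\mapsto-x_1$.

\begin{hypothesis}\label{H2}
We have
\[
V(x)=V_0(x-Le_1)+V_0(\mathcal Sx-Le_1),\qquad g(x)=g_0(x-Le_1)+g_0(\mathcal Sx-Le_1),
\]
where $V_0,g_0$ are real, bounded, and supported in a ball $B_0$. Moreover:
\begin{itemize}
\item[i.] $-\Delta+V_0$ has exactly one negative eigenvalue $\lambda_0$;
\item[ii.] zero is neither an eigenvalue nor a resonance, that is, $1+(-\Delta)^{-1}V_0$ is injective on $L^2(B_0)$;
\item[iii.] for the single well with coefficients $V_0,g_0$, the function $g_0$ has a free edge.
\end{itemize}
\end{hypothesis}

An example is $V_0=-v\one_P$, $g_0=\pm\one_P$, where $P$ is a convex polyhedron and $v$ is any number strictly between the first two binding thresholds.

Let $\varphi_0>0$ be the normalized eigenfunction of the single well. We recall some standard facts on the limit $L\to\infty$; see \cite{Ha,KKSW}. The operator $H_0$ has two simple eigenvalues $\lambda_\pm=\Omega\mp\omega$, with $\omega>0$, which tend to $\lambda_0$. The rest of its spectrum lies above $\lambda_0/2$. The real normalized eigenfunctions $\varphi_\pm$ can be chosen so that $\varphi_{R,L}=(\varphi_+\pm\varphi_-)/\sqrt2$ are mirror images of each other and $\varphi_R(\cdot+Le_1)\to\varphi_0$ in $L^2$. Since $\varphi_\pm=-(-\Delta-\lambda_\pm)^{-1}V\varphi_\pm$, the convergence holds in $L^1\cap L^\infty$ as well.

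Let $\Pi$ be the projection onto the span of $\varphi_\pm$, and let $\Pi_c=1-\Pi$. We denote by $B_R,B_L$ the two copies of $B_0$, and we put $D=B_R\cup B_L$. A \emph{stationary state} is a solution $\varphi\in H^1$ of $H_0\varphi+g|\varphi|^2\varphi=\lambda\varphi$, with $\lambda\in\R$.

\begin{theorem}\label{T3}
Assume Hypothesis \ref{H2} and let $C_0>0$. There is $L_0$ such that the following holds for $L\ge L_0$. If $\|\psi(0)\|_{H^1}^2\le C_0\,\omega$, then there are a real stationary state $\varphi$, possibly zero, a real function $\vartheta(t)$ and $\psi_+\in H^1$ such that
\[
\lim_{t\to+\infty}\big\|\nabla\big(\psi(t)-e^{i\vartheta(t)}\varphi-e^{it\Delta}\psi_+\big)\big\|=0 .
\]
\end{theorem}

\begin{remark}
The effective nonlinearity of \cite{FS} is $\eta=\omega^{-1}\|\psi\|^2\int g_0\varphi_0^4$, and symmetry breaking occurs at $|\eta|=2$. Since $C_0$ is arbitrary, the theorem covers any bounded range of $\eta$. It includes data near all the orbits of the two-level system: beating orbits, self-trapped orbits and separatrices. The remainder tends to zero in $L^p$ for $2<p\le6$. We do not claim this for $p=2$.
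\end{remark}

\subsection{Proof of Theorem \ref{T3}}

In this proof, constants may depend on $V_0$, $g_0$ and $C_0$, but not on $L$. The symbol $o(1)$ refers to $L\to\infty$, uniformly in time and in the solution.

\begin{lemma}\label{L7}
Let $L$ be large. Let $p\in L^\infty(\R,\cZ)$ and $f\in L^\infty(\R,\cY)$ satisfy $p=\K(Vp+f)$ and $\Pi p=0$. Then $\sup_t\|p\|_\cZ\le C\sup_t\|f\|_\cY$.
\end{lemma}

\begin{proof}
It suffices to estimate $\sup_t\|p\|_{L^4(D)}$. Suppose that along a sequence $L\to\infty$ this quantity equals $1$, while $f\to0$. By symmetry and a time shift we may assume $\|p(0)\|_{L^4(B_R)}\ge1/3$. Translate so that $B_R=B_0$.

We claim that $\K(V\one_{B_L}p)\to0$ in $L^4(B')$, uniformly in $t$, for each fixed ball $B'$. The times $s<\delta$ and $s>1/\delta$ contribute $O(\delta^{1/4})$. The remaining integral is bounded in $L^\infty$, and also in $H^{1/2}$ by the dual of the local smoothing estimate \cite{CS}. So it stays in a compact subset of $L^4(B')$. Its pairing with a test function $\zeta$ is at most $C\int_\delta^{1/\delta}\|e^{-is\Delta}\zeta\|_{L^2(B_L)}ds$, which tends to zero. This proves the claim.

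Thus $p=\K(V_0p)+o(1)$ in $L^\infty(\R,L^4(B'))$. Since $K$ is integrable with compact values, the functions $\K(V_0p)$ are equicontinuous and take values in a compact set. A subsequence converges in $C_{loc}(\R,L^4_{loc})$ to a bounded solution $p_\infty\ne0$ of $p_\infty=\K(V_0p_\infty)$. As $p$ is bounded in $\cZ$ and $\varphi_R\to\varphi_0$ in $\cY$, we have $\langle\varphi_0,p_\infty\rangle=0$.

On $L^4(B_0)$ we have $p_\infty=T*p_\infty$, where $T=KV_0$ is integrable. The operator
\[
1-\hat T(E)=1+(-\Delta-E-i0)^{-1}V_0
\]
is invertible for $E\ne\lambda_0$. This follows from Hypothesis \ref{H2} for $E\le0$, and from Rellich's theorem and unique continuation for $E>0$.

We now use Wiener's argument. Fix $E\neq\lambda_0$ and let $\chi_\delta(t)=\delta\chi(\delta t)e^{-iEt}$, where $\chi$ is a Schwartz function with $\hat\chi=1$ near $0$. Then $\|\chi_\delta*T-\chi_\delta\hat T(E)\|_{L^1}\to0$ as $\delta\to0$. Hence $\chi'*p_\infty=0$ for every Schwartz function $\chi'$ whose Fourier transform is supported close enough to $E$. So $\hat p_\infty$ is supported at $\lambda_0$. Being bounded, $p_\infty$ is a multiple of $e^{-i\lambda_0t}\varphi_0$. This contradicts the orthogonality.
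\end{proof}

We also need an elliptic bound. If $p\in H^1$, $\Pi p=0$ and $\lambda=\Omega+O(\omega)$, then
\begin{equation}\label{ell}
\|p\|_\infty\le C\|(H_0-\lambda)p\|_{L^2+L^\infty}.
\end{equation}
Indeed, $p_1=(-\Delta-\lambda)^{-1}(H_0-\lambda)p$ obeys this bound. The function $p_2=p-p_1\in H^2$ satisfies $(H_0-\lambda)p_2=-Vp_1$ and $\Pi p_2=-\Pi p_1$. By the spectral gap, $\|p_2\|_{H^2}\le C\|p_1\|_\infty$.

\begin{lemma}\label{L8}
Let $C_1>0$, and let $L$ be large depending on $C_1$. Every non-radiating solution $u\ne0$ with $\sup_t\|u\|_{H^1}^2\le C_1\omega$ has the form $e^{-i\lambda t}\varphi$, with $\lambda=\Omega+O(\omega)$.
\end{lemma}

\begin{proof}
{\it Step 1: normalization.} Write $u=a_R\varphi_R+a_L\varphi_L+u_c$, where $u_c=\Pi_cu$, and put $a=(a_R,a_L)$, $\mu=\sup_t|a|$ and $F=g|u|^2u$. The function $\Pi u$ solves the projected equation and has precompact range, so it obeys Duhamel's formula from $-\infty$. Subtracting,
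\begin{equation}\label{uc}
u_c=\K(Vu_c+\Pi_cF).
\end{equation}
Since $\|F\|_\cY\le C\omega\|u\|_{L^4(D)}$, Lemma \ref{L7} gives $\|u_c\|_\cZ\le C\omega\mu$. In particular $\mu>0$.

We divide $u$ by $\mu$ and keep the same letters. Now $\sup_t|a|=1$, $\|u\|_{L^4(D)}\le C$, and $F=\omega\kappa g|u|^2u$, where $\kappa=\mu^2/\omega\le C_1$. The amplitudes obey
\begin{equation}\label{amp}
ia'=\Omega a+\omega G,\qquad G_{R,L}=-a_{L,R}+\kappa\langle\varphi_{R,L},g|u|^2u\rangle .
\end{equation}
Choose the time origin so that $|a(0)|\ge1/2$. Put
\[
E=\Re\big(\bar a(0)\cdot G(0)\big)/|a(0)|^2,\qquad\lambda=\Omega+\omega E,\qquad v=(\partial_t+i\lambda)u .
\]
We shall prove that $v=0$. The amplitudes of $v$ are $b=-i\omega(G-Ea)$. Thus $\beta:=\sup_t|b|\le C\omega$, and $b(0)$ is orthogonal to $ia(0)$ in $\R^4$.

Apply $\partial_t+i\lambda$ to (\ref{uc}), as we may by Lemma \ref{L1}. Since $(\partial_t+i\lambda)(|u|^2u)=2|u|^2v+u^2\bar v$, Lemma \ref{L7} gives
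\begin{equation}\label{vc}
\sup_t\|v_c\|_\cZ\le C\omega\beta .
\end{equation}
Furthermore
\begin{equation}\label{stat}
(H_0-\lambda)u_c=iv_c-\Pi_cF .
\end{equation}
We have $\cZ\subset L^2+L^\infty$ and $\|F\|\le C\omega\|u\|_\infty$. So (\ref{ell}) gives $\|u_c\|_\infty\le C\omega$.

\medskip
{\it Step 2: the motion of $a$ controls everything.} Given $t,t'$, let $\gamma$ minimize $|a(t)-e^{i\gamma}a(t')|$, and write $[p]=p(t)-e^{i\gamma}p(t')$ for any function $p$. Put $A=\sup_{t,t'}|[a]|$. Taking this difference in (\ref{stat}), and using (\ref{ell}) and (\ref{vc}), we get
\[
\|[u_c]\|_\infty\le C\omega(A+\beta),\qquad\text{hence}\qquad|[b]|\le C\omega(A+\omega\beta).
\]
Introduce the phase invariant variables $P=(X,Y,Z)$, where
\[
X+iY=2\bar a_Ra_L,\qquad Z=|a_R|^2-|a_L|^2,\qquad|P|=|a|^2 .
\]
Then $P'=dP_a(b)$, and so $\osc P'\le C\omega(A+\omega\beta)$. Since $P$ is bounded on $\R$, we have $\sup|P'|\le\osc P'$. The orthogonality of $b(0)$ and $ia(0)$ gives $|P'(0)|=2|a(0)||b(0)|$. It follows that $\beta\le|b(0)|+\sup|[b]|\le C\omega(A+\omega\beta)$. Therefore
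\begin{equation}\label{slave}
\beta+\sup_t|P'|+\|[u_c]\|_\infty\le C\omega A .
\end{equation}

\medskip
{\it Step 3: $A=0$.} Call a function $f(t)$ \emph{negligible} if $\sup|f|=o(1)$ and $\osc f\le o(1)A$. By Step 1 and (\ref{slave}), uniformly on $B_R$,
\[
u=a_R\,\varphi_0(\cdot-Le_1)+\varrho,\qquad\varrho=o(1),\quad|[\varrho]|\le o(1)A,
\]
and likewise on $B_L$. For large $L$, the function $g$ has a free edge in each of the two balls. By Theorem \ref{T1}, $|u|$ is constant in time on both edges. Since $\varphi_0>0$, each of $|a_R|^2$, $|a_L|^2$ is a constant plus a negligible function. The same is then true for $Z$ and $|P|$, and $|P|=1+o(1)$.

Let $\eta=\kappa\int g_0\varphi_0^4$, and let a dot denote the derivative in the slow time $\tau=\omega t$. From (\ref{amp}) we obtain the two-level equations
\begin{equation}\label{two}
\dot Z=-2Y+f_1,\qquad\dot Y=Z(2+\eta X)+f_2 ,
\end{equation}
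with $f_1,f_2$ negligible. By (\ref{slave}), $|\dot P|\le CA$. Averaging the first equation over $[\tau,\tau+h]$,
\[
2Y(\tau)=-\frac{Z(\tau+h)-Z(\tau)}h+\frac1h\int_\tau^{\tau+h}f_1+O(hA).
\]
Letting $h\to0$ slowly as $L\to\infty$, we see that $Y$ is negligible. The same argument applied to the second equation gives $Z(2+\eta X)=o(1)$.

If $|X|\le1/(2+|\eta|)$ at some time, then $Z=o(1)$ at that time, which contradicts $|P|=1+o(1)$. So $X$ has constant sign and is bounded away from zero. From $X^2=|P|^2-Y^2-Z^2$ we conclude that $\osc X\le o(1)A$. Hence $\osc P\le o(1)A$.

For $|a|$ near $1$, the distance between two phase orbits is comparable to the distance between their images $P$. Thus $A\le o(1)A$, and $A=0$ for large $L$. By (\ref{slave}) and (\ref{vc}), $v=0$.
\end{proof}

\begin{lemma}\label{L9}
Let $C_1>0$, and let $L$ be large. The non-zero stationary states with $\|\varphi\|^2_{H^1}\le C_1\omega$ are real up to a phase and have negative energy. Those with a given energy form finitely many phase orbits.
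\end{lemma}

\begin{proof}
By Lemma \ref{L8}, $\lambda=\Omega+\omega E$ with $E$ bounded. We use the Lyapunov-Schmidt reduction, as in \cite{KKSW,FS}. By the contraction principle, the equation $(H_0-\lambda)\varphi_c=-\Pi_cg|\varphi|^2\varphi$ has a unique small solution $\varphi_c(a,\lambda)=O(|a|^3)$ in $H^1$. It is real analytic, and it commutes with phase rotations and complex conjugation.

Put $a=\sqrt{\omega\kappa}\,e$ with $|e|=1$. The remaining equations and the energy take the form
\[
Ee=G,\qquad G_{R,L}=-e_{L,R}+\eta|e_{R,L}|^2e_{R,L}+o(1),\qquad\cH=\omega\kappa\,(\Omega+o(1)).
\]
Here $\eta=\kappa\int g_0\varphi_0^4$, and the errors are analytic and small in $C^1$ on bounded sets of $(e,\kappa,E)$. In particular $\cH<0$.

Fix the value of $\cH$. The last equation and $E=\Re(\bar e\cdot G)$ determine $(\kappa,E)$ uniquely, as analytic functions of $P(e)\in S^2$. As in (\ref{two}), the equation $Ee=G$ then implies two analytic equations on the sphere,
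\[
Y+o(1)=0,\qquad Z(2+\eta X)+o(1)=0,
\]
with errors small in $C^1$. The first one is $\Im(\bar e_LG_L-\bar e_RG_R)=0$, and its left-hand side is odd in $Y$. Its zero set is therefore exactly the circle $Y=0$, so $\varphi$ is real up to a phase. On this circle the left-hand side of the second equation is analytic, and it is close to $2$ at $Z=1$. It has finitely many zeros.
\end{proof}

We now complete the proof. The solution satisfies $\sup_t\|\psi\|_{H^1}^2\le C_1\omega$, where $C_1$ is independent of $L$. By Proposition \ref{P1}, the continuous curve $\psi(t)-e^{it\Delta}\psi_+$, $t\ge0$, is precompact in $\dot H^1$. Its limit set is therefore compact and connected. By Lemma \ref{L8} this set consists of stationary states, and by (\ref{lim}) they all have the same energy. By Lemma \ref{L9} it is $\{0\}$, or it is contained in the phase orbit of one real state. The theorem follows. \qed

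\section{Orbital instability}\label{S6}

A stationary state $\varphi$ is \emph{orbitally stable} if solutions which start close enough to $\varphi$ remain arbitrarily close to its phase orbit in $H^1$, for all $t\ge0$. By Theorem \ref{T3}, in our regime such a state is also asymptotically stable: nearby solutions converge, in the sense of that theorem, to a nearby stationary state. In the other direction we have the following.

\begin{theorem}\label{T4}
Assume Hypothesis \ref{H2}, let $C_0>0$ and let $L$ be large. Every real stationary state with $\|\varphi\|_{H^1}^2\le C_0\,\omega$ which changes sign is orbitally unstable.
\end{theorem}

\begin{remark}
In the two-level approximation the antisymmetric state is stable for $\eta\le2$, and so are the asymmetrical states which bifurcate from it for $\eta>2$ \cite[Theorem 2]{FS}. Their orbital stability is not treated in \cite{FS}. All of them change sign. In the present setting the two-level approximation thus gives the wrong answer for these states on the infinite time interval.
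\end{remark}

\begin{proof}
The function $\varphi$ lies in the kernel of $L_-=H_0-\lambda+g\varphi^2$ and changes sign. So the lowest eigenvalue of $L_-$ is negative. Let $\phi\perp\varphi$ be a corresponding real eigenfunction, with $\|\phi\|=\|\varphi\|$. The state $\psi_s=\varphi\cos s+i\phi\sin s$ has the same norm as $\varphi$, and for small $s\ne0$
\[
\cH(\psi_s)=\cH(\varphi)+s^2\langle\phi,L_-\phi\rangle+O(s^3)<\cH(\varphi).
\]
Let $\varphi_s$ be the limit state given by Theorem \ref{T3}, applied with $2C_0$, for the initial state $\psi_s$. Up to a phase it is a weak $H^1$ limit of the solution. Together with (\ref{lim}), this gives
\begin{equation}\label{ineq}
\|\varphi_s\|\le\|\varphi\|,\qquad\cH(\varphi_s)<\cH(\varphi).
\end{equation}
If $\varphi$ were stable, we would have $\varphi_s\to\varphi$ in $H^1$ as $s\to0$, after adjusting the phases.

In the coordinates $(a,\lambda)$ of Lemma \ref{L9}, the stationary states which obey (\ref{ineq}) form a semianalytic set, and $\varphi$ lies in its closure. By the curve selection lemma \cite{Lo}, there is an analytic arc which starts at $\varphi$ and otherwise lies in this set. By analyticity, $\cH$ is strictly decreasing on an initial part of the arc. Along any arc of stationary states $d\cH=\lambda\,d\|\varphi\|^2$, and here $\lambda<0$. So the norm is strictly increasing, which contradicts (\ref{ineq}).
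\end{proof}

\appendix

\section{Proof of Proposition \ref{P1}}

\subsection{Weak limits}
Extend $\psi$ by zero to $t<0$, and put $f=S(\psi)\in L^\infty(\R,\cY)$. The function $e^{-it\Delta}\psi(t)$ is bounded in $H^1$, and its pairing with a Schwartz function has derivative $O(t^{-3/2})$. So it converges weakly in $H^1$ to some $\psi_+$. For $t>0$ we have
\[
v^-(t):=\psi(t)-e^{it\Delta}\psi(0)=\K f(t),\qquad v^+(t):=\psi(t)-e^{it\Delta}\psi_+=\K'f(t).
\]
The truncations of these integrals are bounded in $H^1$, by Duhamel's formula, so the integrals converge weakly in $H^1$.

Since $\partial_t\psi$ is bounded in $H^{-1}$ for $t>0$, a subsequence of $\psi(t_n+\cdot)$ converges in $C_{loc}(\R,L^4_{loc})$, and weakly in $H^1$ at each time, to some $u$. Free waves with $H^1$ data tend to zero in $L^4$. By dominated convergence, $u$ is non-radiating.

\subsection{A gain of regularity}
Let $\delta_hp=p(\cdot+h)-p$, with $0<h\le1$, and let
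\[
\|p\|_*=\sup_t\|p\|_{L^{8/5}([t,t+1],L^4(B))}.
\]
Interpolation between the endpoint Strichartz estimate \cite{KT} and local smoothing \cite{CS} gives
\[
\|e^{it\Delta}\phi\|_{L^2([0,1],L^4(B))}\le C\|\phi\|_{H^{-1/8}}.
\]
We also have $\|(e^{ih\Delta}-1)\phi\|_{H^{-1/8}}\le Ch^{9/16}\|\phi\|_{H^1}$. Hence $p_0=\one_{t>0}e^{it\Delta}\psi(0)$ satisfies $\|\delta_hp_0\|_*\le Ch^{9/16}$; the jump at $t=0$ contributes only $O(h^{5/8})$.

Apply $\delta_h$ to $\psi=p_0+K*S(\psi)$ and use (\ref{split}). The smooth part of $K$ contributes $O(h)$. For large $N$, the part $K_N$ contributes at most $\frac12\|\delta_h\psi\|_*$. Thus $\|\delta_h\psi\|_*\le Ch^{9/16}$.

Let $I$ be $[0,T]$ or $[-T,0]$, and put
\[
f_n=\one_If(t_n+\cdot),\qquad D_n=\int e^{-is\Delta}f_n(s)\,ds .
\]
By the Strichartz estimate, $D_n$ converges in $L^2$ to the same integral formed with $S(u)$, and
\[
\|(e^{ih\Delta}-1)D_n\|\le C\|\delta_hf_n\|_{L^{8/5}(\R,L^{4/3})}\le C_Th^{9/16}.
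\]
Taking $h=4^{-j}$ on the frequencies $2^j\le|\xi|\le2^{j+1}$, we see that $D_n$ is bounded in $H^{17/16}$. Therefore it converges in $H^1$.

\subsection{Strong convergence}
Expand $\langle\nabla v^+(t_n),\nabla v^-(t_n)\rangle$ as a double integral over $s,s'>0$. Up to sign, the integrand is
\[
\langle f(t_n+s),\Delta e^{i(s+s')\Delta}f(t_n-s')\rangle .
\]
Since $f$ is supported in $B$, the explicit kernel of the free group shows that it is $O((s+s')^{-5/2})$ for $s+s'\ge1$. So the complement of $[0,T]^2$ contributes $O(T^{-1/2})$, uniformly in $n$. The same holds for $\|\nabla u(0)\|^2=\langle\nabla\K'S(u)(0),\nabla\K S(u)(0)\rangle$. The contribution of $[0,T]^2$ is the $\dot H^1$ product of two integrals of the form $D_n$, and it converges by the previous step. Hence
\[
\langle\nabla v^+(t_n),\nabla v^-(t_n)\rangle\to\|\nabla u(0)\|^2 .
\]
Finally, $v^--v^+$ is a free wave, and $e^{-it\Delta}v^+(t)$ tends weakly to zero in $H^1$. It follows that $\|\nabla v^+(t_n)\|\to\|\nabla u(0)\|$. With the weak convergence, this proves the first part of (\ref{lim}).

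For the same reason $\|\nabla\psi(t_n)\|^2\to\|\nabla u(0)\|^2+\|\nabla\psi_+\|^2$. The other terms of $\cH$ are continuous on $L^4(B)$, and the second part of (\ref{lim}) follows. \qed

\end{document}
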